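\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\pa{\partial}
\def\les{\lesssim}
\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\df{\mathrm{df}}
\def\cf{\mathrm{cf}}
\def\free{\mathrm{free}}
\def\inh{\mathrm{inh}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Polynomial bounds for the Maxwell-Dirac equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider large solutions of the Maxwell-Dirac equations in $\R^{1+2}$. The energy of this system has no sign, and the known global theory controls the solution only at a double exponential rate. We prove that for smooth data of any size all Sobolev norms grow at most polynomially. Up to logarithms, $k$ covariant derivatives of the spinor are bounded by $t^{2k}$ in $L^2$ and the radiation energy by $t^2$. We also show that the magnetic potential in the Coulomb gauge grows at most like $(\ln t)^{3/2}$. The proof combines the flux of the charge through light cones with a Lorentz invariant bilinear estimate for free Dirac waves.
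\end{abstract}

\section{Introduction}
On $\R^{1+2}$, with coordinates $(t,x)$ and metric $\mathrm{diag}\{-1,1,1\}$, a real 1-form $A$ determines a covariant derivative and a curvature
\[
D_\mu=\pa_\mu+iA_\mu,\qquad F_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu .
\]
We write $E_j=F_{0j}$ and $B=F_{12}$. The Maxwell-Dirac equations couple $A$ to a spinor $\psi:\R^{1+2}\to\C^2$ of mass $m\in\R$ through
\begin{equation}
\label{eq:MD}
\begin{cases}
\alpha^\mu D_\mu\psi+im\beta\psi=0,\\
\pa^\nu F_{\nu\mu}=J_\mu,\qquad J^\mu=\bar\psi^{\top}\alpha^\mu\psi .
\end{cases}
\end{equation}
Here the bar is complex conjugation, $\alpha^0$ is the identity and
\[
\alpha^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\alpha^2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
Any other choice of $2\times2$ Dirac matrices is unitarily equivalent to this one, up to the sign of $m$. An arrow denotes the spatial part of a vector, and $\alpha=(\alpha^1,\alpha^2)$.

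The system \eqref{eq:MD} is the classical field theory underlying quantum electrodynamics in the plane. It differs from gauge theories with scalar matter in that its conserved energy is indefinite \cite{GS79}. The only coercive conserved quantity at hand is the charge $\|\psi(t)\|_{L^2}^2$.

The Cauchy problem has a long history. In three space dimensions local solutions were constructed by Gross \cite{Gross}, and D'Ancona-Foschi-Selberg \cite{DFS} reached almost optimal regularity by finding a null structure of the system as a whole. The long time behavior is understood there for small data, see Georgiev \cite{Georgiev}, Flato-Simon-Taflin \cite{FST} and the recent works \cite{HIS}, \cite{ChoLee}. In one space dimension Chadam \cite{Chadam} proved global existence for large data, and Huh \cite{Huh} used a local conservation law to estimate the growth of Sobolev norms.

In two space dimensions large data global regularity was proved by Gr\"unrock-Pecher \cite{GP} for the Dirac-Klein-Gordon system and then by D'Ancona-Selberg \cite{DS} for \eqref{eq:MD}. See also \cite{Pecher}, \cite{ST} for the local theory. The proof in \cite{DS} iterates a local theorem in the charge class, adapting a scheme of Colliander-Holmer-Tzirakis \cite{CHT}. Its $j$-th step advances the time by an amount $\gtrsim 1/j$ and may multiply a norm of the electromagnetic field by a fixed constant. The resulting bound is of the form $\exp(Ce^{Ct})$. To our knowledge no better bound has been obtained for large solutions, and it has remained open whether their Sobolev norms grow at most polynomially. For equations with a coercive energy, bounds of this type go back to Bourgain \cite{Bourgain} and Staffilani \cite{Staffilani}. Their method needs a local existence time which is uniform along the flow, and the charge alone does not provide one in \cite{DS}.

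In this paper we show that the growth is indeed polynomial, with explicit exponents, for every mass and with no assumption of smallness, symmetry or compact support.

By the Gauss law $E=E^{\df}+\nabla\Delta^{-1}|\psi|^2$ with $E^{\df}$ divergence free. The second term is not square integrable unless $\psi=0$, so the natural unknowns are $E^{\df}$ and $B$. We prescribe
\[
\psi(0)=\psi_0,\qquad \vec A(0)=A^{(0)},\qquad E^{\df}(0)=E^{(0)},\qquad \operatorname{div}A^{(0)}=\operatorname{div}E^{(0)}=0,
\]
and call the data \emph{smooth} if
\[
\cE_n=\|\psi_0\|_{H^n}+\|A^{(0)}\|_{L^\infty}+\|\nabla A^{(0)}\|_{H^n}+\|E^{(0)}\|_{H^n}
\]
is finite for every $n$. The total magnetic flux need not vanish. The vector field
\[
A^{\df}(t)=A^{(0)}+\int_0^tE^{\df}(s)\,ds
\]
is gauge independent. It is the spatial part of the connection in the Coulomb gauge. The first theorem says that it is almost bounded.

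\begin{thm}
\label{thm:A}
For smooth data, \eqref{eq:MD} has a smooth solution on $[0,\infty)\times\R^2$, unique up to gauge transformations, and
\[
|A^{\df}(t,x)|\leq C\ln^{\frac32}(2+t),\qquad \forall t\geq0,
\]
with $C$ depending only on $m$ and $\cE_3$.
\end{thm}

\begin{Remark}
Global existence is the theorem of D'Ancona-Selberg \cite{DS}, who allow much rougher data but require slightly more at low frequencies. We do not use their result. For smooth data it follows from our a priori estimates.
\end{Remark}

Our main result is the polynomial bound. Let $\vec D=(D_1,D_2)$.

\begin{thm}
\label{thm:main}
Let $\La(t)=(1+t)^2\ln^{18}(2+t)$. For smooth data, every integer $k\geq0$ and all $t\geq0$,
\[
\|\vec D^k\psi(t)\|_{L^2}\leq C\La(t)^k,\qquad \int_{\R^2}\big(|E^{\df}|^2+B^2\big)(t,x)\,dx\leq C\La(t),
\]
with $C$ depending only on $m$, $k$ and $\cE_{k+3}$. Moreover for every $\epsilon>0$
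\[
\|(E^{\df},B)(t)\|_{H^k}\leq C'(1+t)^{2k+1+\epsilon},
\]
with $C'$ depending on $m$, $k$, $\epsilon$ and the data.
\end{thm}

The proof also gives pointwise bounds. For the curvature they are better than what Sobolev embedding would give.

\begin{thm}
\label{thm:pt}
For smooth data,
\[
|\psi(t,x)|+|F(t,x)|\leq C(1+t)^2\ln^{19}(2+t),\qquad\forall t\geq0,
\]
with $C$ depending only on $m$ and $\cE_3$.
\end{thm}

\begin{Remark}
We do not know whether the exponent $2$ in $\La(t)$ is optimal, and we have not tried to optimize the powers of the logarithm.
\end{Remark}

We now describe the proof. The current $J$ is causal and conserved, so its flux through any light cone is at most the total charge. On a cone whose generator has direction $\om$, this flux controls the component $\Pi_\om\psi=\frac12(1-\alpha\cdot\om)\psi$ in $L^2$. In the Coulomb gauge the leading part of the fundamental solution sees only $\om^\perp\cdot\vec J$, and
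\[
|\om^\perp\cdot\vec J|\leq 2|\Pi_\om\psi||\psi|.
\]
As a result each dyadic piece of the connection is bounded by the charge, up to a logarithm. The use of cone fluxes in a representation formula is familiar from Eardley-Moncrief \cite{EM} and, in the plane, from the work of Glassey-Schaeffer \cite{GSch} on the Vlasov-Maxwell system. In those works it is the flux of a positive energy.

Summing over frequencies costs a logarithm of the $H^2$ norm, as in Br\'ezis-Gallouet \cite{BG}. On unit time intervals we can then regard $\psi$ as a perturbation of a free wave. Such a reduction, also in the Coulomb gauge, was used by Wei-Yang \cite{WY} to prove polynomial growth of the second order energy for the Chern-Simons-Higgs equations, where the connection is controlled by the energy.

A bound on the connection alone would still allow exponential growth. The second step is to gain half a derivative. We show that for free Dirac waves $u,v$ and an interval $I$ of length at most one, the part of $A$ at frequency $\ka$ satisfies, up to logarithms,
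\[
\Big|\int_I\int_{\R^2}(P_\ka A_\mu)\,v^\top\alpha^\mu u\,dxdt\Big|\les\ka^{-\frac12}\|u(0)\|_{L^2}\|v(0)\|_{L^2}.
\]
The point is that the whole history of the solution costs only a logarithm. For the field emitted before $I$ we use two fluxes, that of the source through backward cones and that of the test waves through forward cones. For the field emitted during $I$ we pass to the Lorenz gauge. The quadrilinear null structure of \cite{DFS} then takes the form of a pointwise Fierz identity, which reduces the problem to one bilinear estimate.

Heuristically, the last inequality says that a particle of momentum $\la$ feels a force of size at most $\la^{1/2}$, so that $\la\les t^2$. The rigorous version is a recursive inequality for the charge and the flux carried by frequencies above $\la$.

In section 2 we fix the gauge and bound the connection pointwise. Section 3 contains the smoothing estimate. In section 4 we derive the recursive inequality and prove the three theorems.

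\section{Pointwise bound for the connection field}
Fix an integer $n\geq3$. The notation $a\les b$ means $a\leq Cb$ with $C$ depending only on $m$, $n$ and $\cE_n$, and $\jb{s}=(1+s^2)^{1/2}$. The letters $\ka,\la,T$ denote powers of $2$. Let $\varphi$ be smooth, real and radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Set
\[
P_{\leq\ka}=\varphi(-i\nabla/\ka),\qquad P_\ka=P_{\leq\ka}-P_{\leq\ka/2},\qquad P_{>\ka}=1-P_{\leq\ka}.
\]
The projection onto divergence free fields is denoted by $\cP$.

\subsection{The gauge}
In the Coulomb gauge $A_0$ grows logarithmically at spatial infinity. To avoid this we fix $T\geq2$ and move the frequencies below $1/T$ into the spatial components. That is, we put $\vec A=A^{\df}+A^{\cf}$ and solve
\begin{equation}
\label{eq:MDT}
\begin{cases}
(\pa_t+\alpha\cdot\nabla+im\beta+i\cA)\psi=0,\qquad \cA=A_0+\alpha\cdot\vec A,\\
(\pa_t^2-\Delta)A^{\df}=-\cP\vec J,\\
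A_0=-\Delta^{-1}P_{>1/T}J^0,\qquad \pa_tA^{\cf}=\nabla\Delta^{-1}P_{\leq1/T}J^0,
\end{cases}
\end{equation}
with $(\psi,A^{\df},\pa_tA^{\df},A^{\cf})(0)=(\psi_0,A^{(0)},E^{(0)},0)$. Then $\pa_\mu J^\mu=0$ and $E=\pa_tA^{\df}+\nabla\Delta^{-1}J^0$, from which \eqref{eq:MD} follows.

For $k\geq2$ the system \eqref{eq:MDT} is locally solvable by Picard iteration, with
\[
(\psi,\ A^{\df}-A^{(0)},\ \pa_tA^{\df},\ A^{\cf})\in H^k\times H^{k+1}\times H^k\times C_b^k .
\]
By the tame product estimate and Gronwall's inequality, the solution continues in all these spaces as long as $\|\psi\|_{H^2}$ stays bounded. Two smooth solutions of \eqref{eq:MD} with the same data are gauge equivalent. Indeed both can be put in the Lorenz gauge with $A_0(0)=0$, where the system is semilinear hyperbolic. Hence the quantities in our theorems do not depend on $T$.

From now on we consider a solution of \eqref{eq:MDT} on $[0,T_*]$ with $T_*\leq T$, and set
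\[
N=2+\sup_{0\leq t\leq T_*}\|\psi(t)\|_{H^2},\qquad \ell=\ln(TN),\qquad \ell_\la=\ln\big((1+\la)TN\big).
\]
Implicit constants never depend on $T$, $T_*$ or $N$. Spacetime norms are taken over $[0,T_*]\times\R^2$ unless an interval is indicated. We split $A^{\df}=A^{\free}+A^{\inh}$, where $A^{\free}$ solves the free wave equation with data $(A^{(0)},E^{(0)})$ and
\[
A^{\inh}(t)=-\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}\cP\vec J(s)\,ds .
\]

\subsection{Charge flux through light cones}
For $a,b\in\C^2$ define the symmetric bilinear current $j^\mu(a,b)=b^\top\alpha^\mu a$, so that $J=j(\psi,\bar\psi)$. For a unit vector $\om$, the matrix $\Pi_\om=\frac12(1-\alpha\cdot\om)$ is a real orthogonal projection. Since $\alpha\cdot\om^\perp$ anticommutes with $\alpha\cdot\om$, it exchanges the range and the kernel of $\Pi_\om$. Therefore
\begin{equation}
\label{eq:null}
j^0(a,\bar a)-\om\cdot\vec j(a,\bar a)=2|\Pi_\om a|^2,\qquad
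|\om^\perp\cdot\vec j(a,b)|\leq|\Pi_\om a||b|+|a||\Pi_\om b|.
\end{equation}
The forward and backward light cones are the graphs $t=g(x)$ of the functions $g(x)=c\pm|x-x_0|$. For a spinor $\chi$ on $I\times\R^2$ let
\[
\|\chi\|_{X(I)}^2=\sup_{t\in I}\|\chi(t)\|_{L^2}^2+\sup_g\int_{\{g(x)\in I\}}|\Pi_{\nabla g(x)}\chi(g(x),x)|^2dx,
\]
and $X=X([0,T_*])$. This norm is invariant under complex conjugation and spatial translations. In particular $P_{\leq\la}$ and $P_{>\la}$ are uniformly bounded on it.

\begin{Lem}
\label{lem:flux}
Let $V$ be a bounded Hermitian matrix function, and let $\chi\in C^1(I;H^3)$ solve $(\pa_t+\alpha\cdot\nabla+iV)\chi=H$. Then
\[
\|\chi\|_{X(I)}^2\les\|\chi\|_{L^\infty(I;L^2)}^2+\|\chi\|_{L^\infty(I;L^2)}\|H\|_{L^1(I;L^2)} .
\]
\end{Lem}
\begin{proof}
Integrate the identity $\pa_\mu j^\mu(\chi,\bar\chi)=2\Re(\bar\chi^\top H)$ over $\{t\in I,\ t<g(x)\}$. By \eqref{eq:null} the boundary term on the cone is $2\int|\Pi_{\nabla g}\chi|^2dx$. The other boundary terms are bounded by $\|\chi\|_{L^\infty L^2}^2$.
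\end{proof}

By conservation of charge, $\|\psi\|_X\les1$. The quantity that we shall estimate is
\[
Y(\la)=\|P_{>\la}\psi\|_X .
\]
We have $Y(\la)\les1$. Also $Y(\la')\les Y(\la)$ for $\la'>\la$, because then $P_{>\la'}=P_{>\la'}P_{>\la}$.

Define the weight
\[
w_\ka(t,x)=\ka\jb{\ka(t-|x|)}^{-3}.
\]
In integrals involving two points $(t,x)$ and $(s,y)$ we always write $\om=\frac{x-y}{|x-y|}$. Foliating by the cones $s+|x-y|=c$ and $t-|x-y|=c$ respectively, we get
\begin{align}
\label{eq:back}
\sup_{t,x}\int_I\int_{\R^2}w_\ka(t-s,x-y)|\Pi_\om\chi(s,y)|^2dyds&\les\|\chi\|_{X(I)}^2,\\
\label{eq:forw}
\sup_{s,y}\int_I\int_{\R^2}w_\ka(t-s,x-y)|\Pi_\om\chi(t,x)|^2dxdt&\les\|\chi\|_{X(I)}^2 .
\end{align}

\subsection{The fundamental solution and the pointwise bound}
Let $G_\ka(t,x)$ be the kernel of $|\nabla|^{-1}\sin(t|\nabla|)P_\ka$, and let $K_\ka(t,x)$ be the matrix kernel of $|\nabla|^{-1}\sin(t|\nabla|)P_\ka\cP$.

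\begin{Lem}
\label{lem:kernel}
Let $\ka>0$, $t\geq0$ and $\om=x/|x|$. Then $K_\ka=k^{\parallel}_\ka\,\om\otimes\om+k^\perp_\ka\,\om^\perp\otimes\om^\perp$, where
\begin{align*}
|G_\ka|+|k_\ka^\perp|+\ka^{-1}|\pa_tk_\ka^\perp|&\les\jb{\ka t}^{-\frac12}w_\ka,\\
|k_\ka^\parallel|+\ka^{-1}|\pa_tk_\ka^\parallel|&\les\jb{\ka t}^{-\frac32}w_\ka .
\end{align*}
\end{Lem}
\begin{proof}
By scaling take $\ka=1$, and let $\varphi_1(|\xi|)$ be the symbol of $P_1$. Use polar coordinates in $\xi$, with the angle $\theta$ measured from $\om$. The off-diagonal entries of $K_1$ vanish by parity in $\theta$. Each of $G_1$, $k_1^\perp$, $k_1^\parallel$ has the form
\[
\frac1{2\pi}\int_0^\infty\sin(tr)\varphi_1(r)b(r|x|)\,dr,\qquad b(s)=\frac1{2\pi}\int_0^{2\pi}e^{is\cos\theta}c(\theta)\,d\theta,
\]
with $c=1$, $\cos^2\theta$, $\sin^2\theta$ respectively. In terms of Bessel functions, $b=\mathsf J_0(s)$, $\mathsf J_1'(s)$, $\mathsf J_1(s)/s$. For $s\geq\frac12$ we thus have $b(s)=\sum_\pm e^{\pm is}b_\pm(s)$ with $|\pa_s^lb_\pm|\leq C_ls^{-\sigma-l}$, where $\sigma=\frac12,\frac12,\frac32$ respectively (see \cite[Chapter VIII]{Stein}).

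For $|x|\geq1$, integration by parts in $r$ bounds the integral and its $t$-derivative by $C\jb{x}^{-\sigma}\jb{t-|x|}^{-5}$. For $|x|\leq1$ the same bound follows from the oscillation of $\sin(tr)$ alone. Finally $\jb{x}^{-1}\les\jb{t}^{-1}\jb{t-|x|}$.
\end{proof}

The current of $P_{\leq\ka/16}\psi$ is annihilated by $P_\ka$. Hence
\begin{equation}
\label{eq:pairs}
P_\ka J=\sum_{(a,b)}P_\ka j(a,b),\qquad (a,b)\in\big\{(P_{>\ka/16}\psi,\ \bar\psi),\ (P_{>\ka/16}\bar\psi,\ P_{\leq\ka/16}\psi)\big\}.
\end{equation}
For both pairs $\|a\|_X=Y(\ka/16)$ and $\|b\|_X\les1$. In particular
\begin{equation}
\label{eq:JL1}
\|P_\ka J\|_{L^\infty L^1}\les Y(\ka/16).
\end{equation}

\begin{Prop}
\label{prop:sup}
For every $\ka>0$,
\begin{equation}
\label{eq:dyadic}
\|\Delta^{-1}P_\ka J^0\|_{L^\infty}+\|P_\ka A^{\inh}\|_{L^\infty}+\ka^{-1}\|P_\ka\pa_tA^{\inh}\|_{L^\infty}\les\ell_\ka^{\frac12}Y(\ka/16).
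\end{equation}
Moreover
\begin{align}
\label{eq:Vsup}
&\|P_\ka\cA\|_{L^\infty}\les\min\big\{\ell_\ka^{\frac12}Y(\ka/16),\ TN^2\ka^{-2}\big\}+\ka^{-n},\qquad\ka\geq2,\\
\label{eq:Asup}
&\|A_0\|_{L^\infty}+\|A^{\df}\|_{L^\infty}+\|A^{\cf}\|_{L^\infty}\les\ell^{\frac32}.
\end{align}
\end{Prop}
\begin{proof}
The bound for $\Delta^{-1}P_\ka J^0$ follows from \eqref{eq:JL1} and Bernstein's inequality. By Lemma \ref{lem:kernel}, \eqref{eq:null} and \eqref{eq:pairs}, the other two functions in \eqref{eq:dyadic} are bounded at $(t,x)$ by a constant times
\[
\sum_{(a,b)}\int_0^t\int_{\R^2}w_\ka(t-s,x-y)\Big(\frac{|\Pi_\om a||b|+|a||\Pi_\om b|}{\jb{\ka(t-s)}^{1/2}}+\frac{|a||b|}{\jb{\ka(t-s)}^{3/2}}\Big)(s,y)\,dyds .
\]
Since $w_\ka\leq\ka$, the last term contributes $O(\|a\|_X\|b\|_X)$. By Cauchy-Schwarz and \eqref{eq:back}, the term with $|\Pi_\om a||b|$ contributes at most
\[
\Big(\iint w_\ka|\Pi_\om a|^2dyds\Big)^{\frac12}\Big(\int_0^t\frac{\ka\|b(s)\|_{L^2}^2}{\jb{\ka(t-s)}}ds\Big)^{\frac12}\les\ell_\ka^{\frac12}\|a\|_X\|b\|_X .
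\]
The remaining term is symmetric to this one. This proves \eqref{eq:dyadic}.

Since $\|J\|_{H^2}\les N^2$, Bernstein's inequality also bounds the first two terms of \eqref{eq:dyadic} by $CTN^2\ka^{-2}$ for $\ka\geq1$. Likewise $\|P_\ka A^{\free}\|_{L^\infty}\les\ka^{-n}$ for $\ka\geq1$. For $\ka\geq2$ we have $P_\ka A^{\cf}=0$ and $P_\ka A_0=-\Delta^{-1}P_\ka J^0$, so \eqref{eq:Vsup} follows.

For the lowest frequencies we use $|\widehat J|\les1$, which gives
\[
\|P_{\leq1/T}A^{\inh}\|_{L^\infty}+\|A^{\cf}\|_{L^\infty}\les T\int_{|\xi|\leq2/T}\frac{d\xi}{|\xi|}\les1 .
\]
For the free part, Cauchy-Schwarz gives
\[
\|A^{\free}-A^{(0)}\|_{L^\infty}\les\int_{\R^2}\min\{T,|\xi|^{-1}\}\big(|\widehat{\nabla A^{(0)}}|+|\widehat{E^{(0)}}|\big)d\xi\les\ell^{\frac12}.
\]
To obtain \eqref{eq:Asup}, add \eqref{eq:dyadic} over the $O(\ell)$ frequencies $1/T<\ka\leq TN$ and use the bound $TN^2\ka^{-2}$ for $\ka>TN$.
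\end{proof}

\section{Smoothing estimate on unit time intervals}
In this section $I\subset[0,T_*]$ is a closed interval of length at most $1$. A \emph{free wave} is a solution $u(t)=S(t)u(0)$ of $(\pa_t+\alpha\cdot\nabla)u=0$ with $u(0)\in L^2$. Define
\[
\|\chi\|_{W(I)}=\|\chi\|_{L^\infty(I;L^2)}+\|(\pa_t+\alpha\cdot\nabla)\chi\|_{L^1(I;L^2)} .
\]
This norm is invariant under spatial translations, and under complex conjugation because $\alpha$ is real. On $I=[t_0,t_1]$ Duhamel's formula reads
\begin{equation}
\label{eq:transfer}
\chi(t)=S(t-t_0)\chi(t_0)+\int_I\mathbf 1_{\{t\geq s\}}S(t-s)\big[(\pa_t+\alpha\cdot\nabla)\chi\big](s)\,ds .
\end{equation}
So $\chi$ is a superposition of free waves cut off to subintervals, with total $L^2$ norm at most $\|\chi\|_{W(I)}$. For a bounded matrix function $V$ let
\[
\|V\|_Z=\sup\Big\{\Big|\int_I\int_{\R^2}v^\top Vu\,dxdt\Big|:\ |I|\leq1,\ \|u\|_{W(I)}\leq1,\ \|v\|_{W(I)}\leq1\Big\}.
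\]
This norm is also invariant under spatial translations, and $\|V\|_Z\leq\|V\|_{L^\infty}$. By \eqref{eq:transfer} and density, it suffices to take the supremum over free waves with Schwartz data.

We decompose $\cA=\sum_{\ka\geq1}V_\ka$, with $V_1=P_{\leq1}\cA$ and $V_\ka=P_\ka\cA$ for $\ka\geq2$. We also put
\[
\eta(\la)=Y(\la)+\la^{-n}.
\]
Then $\eta(\la')\les\eta(\la)$ for $\la'\geq\la$. Moreover $\eta(\la)\geq1$ for $\la\leq1$, and $\eta(\la)\les1$ for $\la\geq2^{-12}$. The aim of this section is the following estimate.

\begin{Prop}
\label{prop:smooth}
For all $\ka\geq1$,
\[
\|V_\ka\|_Z\les\ka^{-\frac12}\ell_\ka^4\,\eta(2^{-10}\ka).
\]
\end{Prop}

\subsection{The equation for the high frequencies}
Let $\cC_\la=P_{>\la}(\cA\psi)-\cA P_{>\la}\psi$, so that
\begin{equation}
\label{eq:high}
(\pa_t+\alpha\cdot\nabla+im\beta+i\cA)P_{>\la}\psi=-i\cC_\la .
\end{equation}
Let $\gamma_\la$ be the kernel of $P_{\leq\la}$ and let $\tau_hf=f(\cdot-h)$. If $\ka\leq\la/8$, then both $P_{\leq\la/4}\psi$ and $V_\ka P_{\leq\la/4}\psi$ are annihilated by $P_{>\la}$. Hence for $\la\geq8$
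\begin{equation}
\label{eq:comm}
\cC_\la=\sum_{1\leq\ka\leq\la/8}\int_{\R^2}\gamma_\la(h)(V_\ka-\tau_hV_\ka)\,\tau_hP_{>\la/4}\psi\,dh+\sum_{\ka\geq\la/4}\big(P_{>\la}(V_\ka\psi)-V_\ka P_{>\la}\psi\big).
\end{equation}
Since $V_\ka-\tau_hV_\ka=(\gamma_{2\ka}-\tau_h\gamma_{2\ka})*V_\ka$ and $\|\gamma_{2\ka}-\tau_h\gamma_{2\ka}\|_{L^1}\les\ka|h|$, we have
\begin{equation}
\label{eq:diff}
\int_{\R^2}|\gamma_\la(h)|\,\|V_\ka-\tau_hV_\ka\|\,dh\les\frac\ka\la\|V_\ka\|
\end{equation}
both for the $L^\infty$ norm and for the $Z$ norm.

\begin{Lem}
\label{lem:W}
We have $\|\psi\|_{W(I)}\les\ell^{3/2}$ and
\[
\|\cC_\la\|_{L^\infty L^2}+\|P_{>\la}\psi\|_{W(I)}\les\ell_\la^{\frac32}\eta(\la/64),\qquad\forall\la>0 .
\]
\end{Lem}
\begin{proof}
The first bound follows from the Dirac equation and \eqref{eq:Asup}. So does the second when $\la<8$, since then $\eta(\la/64)\geq1$. For $\la\geq8$, \eqref{eq:comm}, \eqref{eq:diff} and \eqref{eq:Asup} give
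\[
\|\cC_\la\|_{L^\infty L^2}\les\ell^{\frac32}Y(\la/4)+\sum_{\ka\geq\la/4}\|V_\ka\|_{L^\infty}.
\]
Use the first bound in \eqref{eq:Vsup} for the $O(\ell_\la)$ frequencies $\ka\leq TN\la^n$, and the second bound for the others. The last sum is then $\les\ell_\la^{3/2}Y(\la/64)+\la^{-n}$. The estimate in $W(I)$ now follows from \eqref{eq:high} and \eqref{eq:Asup}.
\end{proof}

\subsection{A bilinear estimate for free waves}
For $a,b\in\C^2$ let $a\wedge b=a_1b_2-a_2b_1$. We will use the Fierz identity
\begin{equation}
\label{eq:Fierz}
j^0(a,b)j^0(c,d)-\vec j(a,b)\cdot\vec j(c,d)=(a\wedge c)(b\wedge d)+(a\wedge d)(b\wedge c).
\end{equation}
Indeed both sides equal $2a_1b_1c_2d_2+2a_2b_2c_1d_1-(a_1b_2+a_2b_1)(c_1d_2+c_2d_1)$.

The next lemma estimates the wedge product of two free waves, averaged over relative translations near the light cone. No frequency localization is imposed on the waves. The proof follows the Cauchy-Schwarz method of Klainerman-Machedon \cite{KM}, with the integral over the cone computed by Lorentz invariance as in Foschi \cite{Foschi}.

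\begin{Lem}
\label{lem:bilinear}
For $\ka\geq1$ and free waves $u,v$,
\[
\int_{[0,1]\times\R^2}|G_\ka(z)|\,\|u\wedge v(\cdot+z)\|_{L^2(\R^{1+2})}^2\,dz\les\ka^{-\frac12}\ln(2+\ka)\|u(0)\|_{L^2}^2\|v(0)\|_{L^2}^2 .
\]
\end{Lem}
\begin{proof}
In this proof $[p,z]=p^0z^0-\vec p\cdot\vec z$ and $\widehat k(\zeta)=\int e^{i[\zeta,z]}k(z)dz$.

We first replace $|G_\ka|$ by a majorant with an explicit Fourier transform. Define a measure $\Gamma$ on the forward cone and a function $\Theta$ by
\[
\int f\,d\Gamma=\int_{\R^2}f(|y|,y)\frac{e^{-|y|}}{|y|}dy,\qquad\Theta(t,x)=\ka^3\jb{\ka t}^{-2}\jb{\ka|x|}^{-3},
\]
and let $k=\ka^{-1/2}\,\Gamma*\Theta$. Let $0\leq t\leq1$ and $x=|x|\om$. The points $(|y|,y)$ with $|y-t\om|\leq\ka^{-1}$ have $\Gamma$-measure $\gtrsim\ka^{-2}(t+\ka^{-1})^{-1}$. At these points $\Theta(t-|y|,x-y)\gtrsim\ka^2w_\ka(t,x)$. By Lemma \ref{lem:kernel},
\[
k(t,x)\gtrsim\ka^{-\frac12}(t+\ka^{-1})^{-1}w_\ka(t,x)\gtrsim\jb{\ka t}^{-\frac12}w_\ka(t,x)\gtrsim|G_\ka(t,x)|.
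\]
The function $\Theta$ is a product of Poisson kernels, and $\widehat\Gamma$ is a Laplace transform of $\mathsf J_0$. Explicitly,
\[
\widehat\Theta(\zeta)=2\pi^2e^{-(|\zeta^0|+|\vec\zeta|)/\ka},\qquad
\widehat\Gamma(\zeta)=2\pi\big((1-i\zeta^0)^2+|\vec\zeta|^2\big)^{-\frac12}.
\]
Suppose that $[\zeta,\zeta]=-r^2$ with $r\geq0$. Then the last bracket has real part $1+r^2$, and $|\vec\zeta|\geq r$. Thus
\begin{equation}
\label{eq:khat}
|\widehat k(\zeta)|\les h(r):=\ka^{-\frac12}e^{-r/\ka}\jb{r}^{-1},\qquad\int_0^\infty h(r)\,dr\les\ka^{-\frac12}\ln(2+\ka).
\end{equation}

Next we expand the waves. For $p=(|\xi|,\xi)$ with $\xi=|\xi|(\cos\theta,\sin\theta)$, $0\leq\theta<2\pi$, put
\[
d\sigma(p)=\frac{d\xi}{|\xi|},\qquad e(p)=|\xi|^{\frac12}\big(\cos\tfrac\theta2,\ \sin\tfrac\theta2\big)^\top .
\]
The measure $d\sigma$ is Lorentz invariant. We have $(\alpha\cdot\xi)e(p)=|\xi|e(p)$ and
\[
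|e(p)\wedge e(q)|^2=\tfrac12[p,q].
\]
Every free wave is the orthogonal sum of two waves $\int e^{\pm i[p,z]}f_\pm(p)e(p)d\sigma(p)$, whose $L^2$ norms are $2\pi\|f_\pm\|_{L^2(d\sigma)}$. We may assume that $u$ and $v$ each consist of one such wave, with densities $f$ and $g$. By density and Fatou's lemma we may also take $f,g$ bounded and compactly supported away from the origin.

If the two signs agree, Plancherel's theorem gives
\begin{multline*}
\int k(z)\|u\wedge v(\cdot+z)\|_{L^2}^2dz\les\int\delta(p+q-p'-q')\,|\widehat k(p-p')|\,|e(p)\wedge e(q)|\,|e(p')\wedge e(q')|\\
\times|f(p)g(q)f(p')g(q')|\,d\sigma(p)d\sigma(q)d\sigma(p')d\sigma(q').
\end{multline*}
If they differ, the constraint is $p-q=p'-q'$. Exchanging the names of $q$ and $q'$, we get the same expression with the wedge products $|e(p)\wedge e(q')|\,|e(p')\wedge e(q)|$. On the support of the delta function,
\[
[p,q]=[p',q']=[p,p']+[p,q']=[p,p']+[p',q],
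\]
and all these terms are nonnegative. So in both cases the product of the two wedges is at most $\frac12[p,q]$. Furthermore \eqref{eq:khat} applies to $\zeta=p-p'$ with $r=(2[p,p'])^{1/2}$.

The resulting kernel is symmetric under $(p,q)\leftrightarrow(p',q')$. By Cauchy-Schwarz, the integral is therefore bounded by $C\|f\|_{L^2(d\sigma)}^2\|g\|_{L^2(d\sigma)}^2\sup_{p,q}Q(p,q)$, where
\[
Q(p,q)=[p,q]\iint\delta(p+q-p'-q')\,h\big((2[p,p'])^{\frac12}\big)\,d\sigma(p')d\sigma(q').
\]
Parallel pairs $p,q$ form a null set and can be ignored. Since $Q$ is Lorentz invariant, we may assume that $p+q=(M,0,0)$ with $M^2=2[p,q]>0$. If $\theta$ is the angle between $\vec p$ and $\vec p\,'$, the measure $\delta(p+q-p'-q')d\sigma(p')d\sigma(q')$ reduces to $M^{-1}d\theta$, and $2[p,p']=M^2\sin^2\frac\theta2$. As $h$ is decreasing,
\[
Q(p,q)=M\int_0^\pi h\big(M\sin\tfrac\theta2\big)d\theta\leq M\int_0^\pi h(M\theta/\pi)\,d\theta\leq\pi\int_0^\infty h(r)\,dr .
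\]
The lemma follows from \eqref{eq:khat}.
\end{proof}

\subsection{Proof for Proposition \ref{prop:smooth}}
For $\ka=1$ the claim follows from \eqref{eq:Asup}. Let $\ka\geq2$. The term $\alpha\cdot P_\ka A^{\free}$ is $O(\ka^{-n})$ in $L^\infty$ and hence acceptable. Fix $I=[t_0,t_1]$ and free waves $u,v$ with Schwartz data of unit $L^2$ norm. Their current $j_*=j(u,v)$ satisfies $\pa_\mu j_*^\mu=0$ and $\|j_*(t)\|_{L^1}\les1$. By Lemma \ref{lem:flux}, $\|u\|_{X(I)}+\|v\|_{X(I)}\les1$.

For $t\in I$ write $P_\ka A^{\inh}=A^{\mathrm{far}}+A^{\mathrm{near}}$, where the two terms come from the times $s\in[0,t_0]$ and $s\in[t_0,t]$ in Duhamel's formula. We must bound
\[
\mathcal I_1=\int_I\int_{\R^2}A^{\mathrm{far}}\cdot\vec j_*\,dxdt,\qquad
\mathcal I_2=\int_I\int_{\R^2}\big(P_\ka A_0\,j_*^0+A^{\mathrm{near}}\cdot\vec j_*\big)dxdt .
\]

\emph{The far part.} Insert \eqref{eq:pairs} and Lemma \ref{lem:kernel} into $\mathcal I_1$. The integrals below run over $(t,x)\in I\times\R^2$ and $(s,y)\in[0,t_0]\times\R^2$, with $u,v$ evaluated at $(t,x)$ and $a,b$ at $(s,y)$. Since $w_\ka\leq\ka$, the contribution of $k_\ka^\parallel$ is
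\[
\les Y(\ka/16)\int_I\int_0^{t_0}\ka\jb{\ka(t-s)}^{-\frac32}dsdt\les Y(\ka/16)\int_I\jb{\ka(t-t_0)}^{-\frac12}dt\les\ka^{-\frac12}Y(\ka/16).
\]
For the contribution of $k_\ka^\perp$ we apply \eqref{eq:null} to both currents. This gives four terms, which differ only by exchanging $a$ with $b$ or $u$ with $v$. Since $t-s\geq t_0-s$, Cauchy-Schwarz yields
\[
\int\frac{w_\ka|\Pi_\om a||b||\Pi_\om u||v|}{\jb{\ka(t-s)}^{1/2}}
\leq\Big(\int w_\ka|\Pi_\om a|^2|v|^2\Big)^{\frac12}\Big(\int\frac{w_\ka|\Pi_\om u|^2|b|^2}{\jb{\ka(t_0-s)}}\Big)^{\frac12}.
\]
In the first factor integrate first in $(s,y)$ and use \eqref{eq:back}. As $|I|\leq1$, this factor is $\les\|a\|_X$. In the second factor integrate first in $(t,x)$ and use \eqref{eq:forw}. Its square is
\[
\les\int_0^{t_0}\frac{\|b(s)\|_{L^2}^2}{\jb{\ka(t_0-s)}}ds\les\ka^{-1}\ell_\ka\|b\|_X^2 .
\]
We conclude that
\begin{equation}
\label{eq:I1}
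|\mathcal I_1|\les\ka^{-\frac12}\ell_\ka^{\frac12}Y(\ka/16).
\end{equation}

\emph{The near part.} For $t\in I$ define
\[
\Phi^\mu(t)=\int_{t_0}^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}P_\ka J^\mu(s)\,ds,\qquad\vartheta=\Delta^{-1}\operatorname{div}\vec\Phi,
\]
and $\Psi(t)=\cos((t-t_0)|\nabla|)\Delta^{-1}P_\ka J^0(t_0)$. Then $A^{\mathrm{near}}=-\cP\vec\Phi=-\vec\Phi+\nabla\vartheta$. Using $\operatorname{div}\vec J=-\pa_sJ^0$ and integrating by parts in $s$, we find
\[
\pa_t\vartheta=-\int_{t_0}^t\cos((t-s)|\nabla|)\Delta^{-1}P_\ka\pa_sJ^0(s)\,ds=P_\ka A_0+\Psi-\Phi^0 .
\]
Therefore the integrand of $\mathcal I_2$ equals
\begin{equation}
\label{eq:Lorenz}
\big(\Phi^0j_*^0-\vec\Phi\cdot\vec j_*\big)+\pa_\mu(\vartheta j_*^\mu)-\Psi j_*^0 .
\end{equation}
Recall the dispersive estimate $\|e^{it|\nabla|}P_\ka f\|_{L^\infty}\les\ka^2\jb{\ka t}^{-1/2}\|P_\ka f\|_{L^1}$. Together with \eqref{eq:JL1} it gives, for $t\in I$,
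\[
\|\Psi(t)\|_{L^\infty}\les\jb{\ka(t-t_0)}^{-\frac12}Y(\ka/16),\qquad
\|\vartheta(t)\|_{L^\infty}\les Y(\ka/16)\int_0^1\jb{\ka s}^{-\frac12}ds .
\]
So the last two terms of \eqref{eq:Lorenz} contribute $O(\ka^{-1/2}Y(\ka/16))$ to $\mathcal I_2$.

For the first term set
\[
\mathcal B(a,u)=\Big(\int_{[0,1]\times\R^2}|G_\ka(z)|\,\|a\wedge u(\cdot+z)\|_{L^2(I\times\R^2)}^2dz\Big)^{\frac12}.
\]
Write $\Phi$ as a convolution with $G_\ka$ using \eqref{eq:pairs}, and change variables to $z=(t-s,x-y)$. By \eqref{eq:Fierz} and Cauchy-Schwarz,
\[
\Big|\int_I\int_{\R^2}\big(\Phi^0j_*^0-\vec\Phi\cdot\vec j_*\big)dxdt\Big|\leq\sum_{(a,b)}\big(\mathcal B(a,u)\mathcal B(b,v)+\mathcal B(a,v)\mathcal B(b,u)\big).
\]
Now $\mathcal B(a,u)$ is a seminorm in $a$, and it does not increase when $a$ is cut off in time. So \eqref{eq:transfer}, Minkowski's inequality and Lemma \ref{lem:bilinear} give
\[
\mathcal B(a,u)\les\ka^{-\frac14}\ell_\ka^{\frac12}\|a\|_{W(I)},
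\]
and similarly for the other three factors. By Lemma \ref{lem:W}, $\|a\|_{W(I)}\les\ell_\ka^{3/2}\eta(2^{-10}\ka)$ and $\|b\|_{W(I)}\les\ell^{3/2}$. Hence
\[
|\mathcal I_2|\les\ka^{-\frac12}\ell_\ka^4\,\eta(2^{-10}\ka).
\]
Together with \eqref{eq:I1} this proves the proposition. \qed

\section{Polynomial growth of Sobolev norms}

\subsection{A recursive inequality for the high frequencies}
We now add up the smoothing estimate over unit intervals. We have to recover the flux of $P_{>\la}\psi$ as well as its charge, since both enter $Y(\la)$.

\begin{Prop}
\label{prop:rec}
Let $\la\geq8$ and $\varepsilon_\la=T\la^{-1/2}\ell_\la^9$. Then
\[
\eta(\la)\les\la^{-n}+\big(\varepsilon_\la+\varepsilon_\la^{\frac12}\big)\eta(2^{-12}\la).
\]
\end{Prop}
\begin{proof}
Write $\eta_*=\eta(2^{-12}\la)$. Let $|I|\leq1$ and $\|v\|_{W(I)}\leq1$. Pair \eqref{eq:comm} with $v$, moving $P_{>\la}$ onto $v$ in the terms $P_{>\la}(V_\ka\psi)$. By \eqref{eq:diff}, Lemma \ref{lem:W} and Proposition \ref{prop:smooth},
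\begin{align}
\notag
\Big|\int_I\int_{\R^2}v^\top\cC_\la\,dxdt\Big|
&\les\|P_{>\la/4}\psi\|_{W(I)}\sum_{1\leq\ka\leq\la/8}\frac\ka\la\|V_\ka\|_Z+\|\psi\|_{W(I)}\sum_{\ka\geq\la/4}\|V_\ka\|_Z\\
\label{eq:weak}
&\les\ell_\la^{\frac32}\eta_*\Big(\sum_{1\leq\ka\leq\la/8}\frac{\ka^{1/2}}{\la}\ell_\ka^4+\sum_{\ka\geq\la/4}\ka^{-\frac12}\ell_\ka^4\Big)
\les\la^{-\frac12}\ell_\la^{\frac{11}2}\eta_* .
\end{align}

Let $U(t,s)$ be the propagator of the linear equation $(\pa_t+\alpha\cdot\nabla+im\beta+i\cA)\chi=0$. It is unitary on $L^2$ and preserves every $H^k$. By Lemma \ref{lem:flux} and \eqref{eq:Asup}, for $f\in\bigcap_kH^k$,
\begin{equation}
\label{eq:U}
\|U(\cdot,s)f\|_X\les\|f\|_{L^2},\qquad\|U(\cdot,s)f\|_{W(I)}\les\ell^{\frac32}\|f\|_{L^2}.
\end{equation}
For integers $0\leq l\leq T_*$ let $I_l=[l,l+1]\cap[0,T_*]$. For $t\in I_l$ define
\[
R_l(t)=P_{>\la}\psi(t)-U(t,l)P_{>\la}\psi(l)=-i\int_l^tU(t,s)\cC_\la(s)\,ds .
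\]
Apply \eqref{eq:weak} on $[l,t]$ with $v(s)=\overline{U(s,t)f}$. By \eqref{eq:U} and duality,
\[
\|R_l\|_{L^\infty(I_l;L^2)}\les\la^{-\frac12}\ell_\la^7\eta_*\leq T^{-1}\varepsilon_\la\eta_* .
\]
The function $R_l$ solves \eqref{eq:high} on $I_l$. So Lemmas \ref{lem:flux} and \ref{lem:W} give
\[
\|R_l\|_{X(I_l)}^2\les\big(\la^{-1}\ell_\la^{14}+\la^{-\frac12}\ell_\la^{\frac{17}2}\big)\eta_*^2\leq T^{-1}(\varepsilon_\la^2+\varepsilon_\la)\eta_*^2 .
\]
By telescoping, on $[0,T_*]$ we have
\[
P_{>\la}\psi(t)=U(t,0)P_{>\la}\psi_0+\sum_{l+1\leq T_*}\mathbf 1_{\{t\geq l+1\}}U(t,l+1)R_l(l+1)+\sum_{l\leq T_*}\mathbf 1_{\{l\leq t<l+1\}}R_l(t).
\]
Each sum has $O(T)$ terms. By \eqref{eq:U}, the first term on the right is $O(\la^{-n})$ in $X$ and the first sum is $O(\varepsilon_\la\eta_*)$. The terms of the second sum have disjoint time supports. The square of its $X$ norm is therefore at most $\sum_l\|R_l\|_{X(I_l)}^2\les(\varepsilon_\la^2+\varepsilon_\la)\eta_*^2$.
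\end{proof}

\begin{Prop}
\label{prop:tail}
The solution of \eqref{eq:MDT} exists on $[0,T]$. With $T_*=T$ and $\La=T^2\ln^{18}T$, we have $\ell\les\ln T$ and
\[
Y(\la)\les\min\{1,(\La/\la)^n\},\qquad\sup_{0\leq t\leq T}\|\psi(t)\|_{H^s}\les\La^s\quad\text{for }\tfrac12\leq s\leq n-1 .
\]
\end{Prop}
\begin{proof}
First let $T_*\leq T$ be any time within the lifespan. If $\la=\varrho\,T^2\ell^{18}$ with $\varrho\geq1$, then $\ell_\la\les\ell(1+\ln\varrho)$, and hence $\varepsilon_\la\les\varrho^{-1/2}(1+\ln\varrho)^9$. By Proposition \ref{prop:rec} there is $C_0\geq2^{12}$, depending only on $m$, $n$ and $\cE_n$, such that
\[
\la^n\eta(\la)\leq C_0+\tfrac12(2^{-12}\la)^n\eta(2^{-12}\la),\qquad\forall\la\geq\La_*:=C_0T^2\ell^{18}.
\]
For $1\leq\la\leq\La_*$ we have $\la^n\eta(\la)\les\La_*^n$. By induction the same bound holds for all $\la\geq1$. Thus $Y(\la)\les\min\{1,(\La_*/\la)^n\}$. Summing over $\la$ gives $\|\psi(t)\|_{H^s}\les\La_*^s$ for $\frac12\leq s\leq n-1$.

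Taking $s=2$ we obtain
\[
N\les T^4\ln^{36}(TN)\les T^4(TN)^{\frac12}.
\]
So $N\les T^9$, $\ell\les\ln T$ and $\La_*\les\La$. The bound on $N$ is independent of $T_*$. Hence the solution extends to $[0,T]$, and we may take $T_*=T$.
\end{proof}

\subsection{Proof for the main theorems}
The solutions for different $T$ are gauge equivalent on their common domain. In the Lorenz gauge they therefore patch together to a global smooth solution of \eqref{eq:MD}. Given $t\geq0$, choose $T$ with $2+t\leq T<2(2+t)$. Then $\La$ is comparable to $\La(t)$.

Theorem \ref{thm:A} follows from \eqref{eq:Asup} and Proposition \ref{prop:tail} with $n=3$.

\bigskip

For Theorem \ref{thm:main} take $n=k+3$. The matrices $\alpha^0,\alpha^1,\alpha^2$ are linearly independent, so bounds on $\cA$ give bounds on each $A_\mu$. By \eqref{eq:Vsup}, \eqref{eq:Asup} and Proposition \ref{prop:tail},
\[
\|\nabla^l\vec A\|_{L^\infty}\les\sum_{\ka\geq1}\ka^l\|V_\ka\|_{L^\infty}\les\ell^{\frac32}\La^l\les\La^{l+1},\qquad0\leq l\leq k .
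\]
Now $\vec D^k\psi$ is a sum of products $\nabla^{l_1}\vec A\cdots\nabla^{l_r}\vec A\,\nabla^{l_0}\psi$ with $l_0+\sum_{i=1}^r(l_i+1)=k$. Hence $\|\vec D^k\psi\|_{L^2}\les\La^k$.

To bound the radiation energy we use the indefinite energy of the system. Let
\[
\mathcal K=\int_{\R^2}\bar\psi^\top(-i\alpha\cdot\vec D+m\beta)\psi\,dx,\qquad
\mathcal U=\frac12\int_{\R^2}A_0J^0dx,\qquad
\mathcal R=\frac12\int_{\R^2}\big(|E^{\df}|^2+B^2\big)dx .
\]
From \eqref{eq:MDT} and $\pa_\mu J^\mu=0$ we compute
\[
\mathcal K'=\int(\pa_t\vec A-\nabla A_0)\cdot\vec J\,dx,\qquad
\mathcal U'=\int\nabla A_0\cdot\vec J\,dx,\qquad
\mathcal R'=-\int\pa_tA^{\df}\cdot\vec J\,dx .
\]
The sum of the three is $\int\pa_tA^{\cf}\cdot\vec J\,dx=O(1/T)$. On $[0,T]$ we also have $|\mathcal K|+|\mathcal U|\les\|\psi\|_{H^{1/2}}^2+\ell^{3/2}\les\La$. Therefore $\mathcal R\les\La$.

For the last assertion let $n$ be large, and put $q=n-1>k$. Bernstein's inequality and Proposition \ref{prop:tail} give
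\begin{equation}
\label{eq:psisup}
\|\psi\|_{L^\infty}\les1+\sum_{\la\geq1}\la\,Y(\la/4)\les\La .
\end{equation}
The energy inequality for the wave equation then yields
\[
\|(E^{\df},B)(t)\|_{H^q}\les1+T\|\psi\|_{L^\infty}\|\psi\|_{L^\infty H^q}\les\La^{q+\frac32}.
\]
Interpolating with the $L^2$ bound $\La^{1/2}$, we get $\|(E^{\df},B)(t)\|_{H^k}\les\La^{k+\frac12+\frac kq}$. Choosing $q>2k/\epsilon$ completes the proof of Theorem \ref{thm:main}.

\bigskip

Finally take $n=3$. The bound for $\psi$ in Theorem \ref{thm:pt} is \eqref{eq:psisup}. It also gives
\[
\|\nabla\Delta^{-1}J^0(t)\|_{L^\infty}\les\|J^0(t)\|_{L^1}^{\frac12}\|J^0(t)\|_{L^\infty}^{\frac12}\les\La .
\]
The rest of $F$ is bounded by $C|\pa_{t,x}A^{\df}|$. The first derivatives of $A^{\free}$ are $O(1)$ by Sobolev embedding. Those of $P_{\leq1/T}A^{\inh}$ are $O(1)$ because $|\widehat J|\les1$. By \eqref{eq:dyadic} and Proposition \ref{prop:tail}, the remaining frequencies contribute at most a constant times
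\[
\sum_{\ka>1/T}\ka\,\ell_\ka^{\frac12}Y(\ka/16)\les\La\ln^{\frac12}T .
\]
This proves Theorem \ref{thm:pt}.

\end{document}
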